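# Optimal absolute parallelisms and the symmetry gap for quaternionic contact structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minchev and Slovák reduced the equivalence problem for integrable quaternionic contact structures in dimension $4n+3$ to that of a coframe in dimension $2n^2+9n+10$. We find the smallest dimension in which this can be done for non-flat structures, in every signature and without assuming integrability. We also find the largest symmetry dimension of a non-flat structure and classify the structures attaining it.

## 1. Introduction

Fix $p\ge q\ge0$ with $n=p+q\ge1$. A *quaternionic contact* (qc) structure on $M^{4n+3}$ is a distribution $D$ of corank three, locally the kernel of forms $\eta_1,\eta_2,\eta_3$ with $d\eta_a|_D=2g(I_a\cdot,\cdot)$. Here $I_1,I_2,I_3$ is a quaternionic triple and $g$ is a compatible metric of signature $(4p,4q)$. An *equivalence* is a diffeomorphism preserving $D$.

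The structure is *integrable* if there are Reeb fields $\xi_a$, that is,
$$\eta_a(\xi_b)=\delta_{ab},\qquad d\eta_a(\xi_b,X)=-d\eta_b(\xi_a,X)\quad(X\in D).$$
This is automatic for $n\geq2$ and is a restriction for $n=1$ [Bi, Du, MS].

### Previous results

The main theorem of [MS] (Theorem 3.3) constructs, for integrable structures, an explicit coframe on a bundle of dimension
$$\dim\mathfrak{sp}(p+1,q+1)=2n^2+9n+10.$$
Two structures are locally equivalent exactly when their coframes are. The coframe is the normal Cartan connection, which exists in the non-integrable case too, on a bundle of the same dimension [CS]. The local generality of integrable structures was found in [MS2].

For the symmetry dimension of a non-flat structure, the theory of Kruglikov and The [KT1], applied to the complexification, gives the upper bound $2n^2+3n+7$. Earlier bounds in dimension seven are due to Čap and Neusser [CN]. Symmetries are determined by their 1-jets at points of nonzero harmonic curvature, and everywhere on a non-flat analytic torsion-free geometry [KT2].

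The sharp bound is known for conformal, CR and almost quaternionic structures [KT1, DT, Kr, KWZ]. The extremal structures are classified for complex and split-real simple groups of rank at least three [Th]. To my knowledge, neither the sharp bound nor the classification was known for qc structures.

### New results

A *natural parallelism of dimension $N$* assigns to each qc manifold $M$ of signature $(p,q)$ a possibly empty $N$-manifold $R(M)$, a submersion $R(M)\to M$, and a coframe on $R(M)$, with two properties.

- **(N1)** The assignment commutes with restriction to open sets. Equivalences lift to coframe-preserving diffeomorphisms, functorially and smoothly in parameters.
- **(N2)** Every germ of a coframe-preserving diffeomorphism $R(M)\to R(M')$ descends to a germ of an equivalence.

It *covers* the points in the image of $R(M)$. If $x$ is covered, then $(M,x)$ and $(M',x')$ are locally equivalent if and only if the coframes are locally equivalent at some points over $x$ and $x'$. This is the conclusion of the theorem of [MS].

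Let $\kappa$ be the curvature of the normal Cartan connection and $\kappa_H$ its harmonic part. For $n=1$, let $\tau$ be the component of $\kappa_H$ that obstructs integrability. Call $x$ a point *of finite type* if $\kappa$ does not vanish to infinite order at $x$. Every point of a connected, real-analytic, non-flat qc manifold is of finite type.

**Theorem A.** *For each class below, the least dimension of a natural parallelism covering all points of the class is the stated number $N$.*

| | Class of points $x$ | $N$ |
|---|---|---|
| (1) | $q=0$ and $\kappa_H(x)\ne0$ | $2n^2+n+8$ |
| (2) | $q>0$ and $\kappa_H(x)\ne0$ | $2n^2+n+9$ |
| (3) | $n=1$ and $\tau(x)\neq0$ | $8$ |
| (4) | finite type, structure integrable near $x$ | $2n^2+5n+4$ |
| (5) | finite type, $n=1$ | $13$ |

*In each class, the largest dimension of the stability algebra (the germs at $x$ of infinitesimal symmetries vanishing at $x$) is exactly $N-(4n+3)$.*

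Some curvature hypothesis is necessary, since for the flat model the dimension in [MS] cannot be lowered. Our $R(M)$ is a disjoint union of submanifolds of the Cartan bundle, defined by normalizations that do not depend on $M$. It need not be a principal bundle.

**Theorem B.** *Let $M$ be a connected non-flat smooth qc manifold. Its algebra of infinitesimal symmetries satisfies*
$$\dim\mathfrak{aut}(M)\le\begin{cases}2n^2+n+8,&q=0,\\ 2n^2+n+9,&q>0.\end{cases}$$
*These bounds are attained. In the case of equality, $\kappa_H$ vanishes nowhere, and $M$ is everywhere locally equivalent to one of the homogeneous models of §6. Up to local equivalence these are as follows.*

- *For $q=0$ there are two models, with symmetry algebras $\mathfrak{su}(3)\oplus\mathfrak{sp}(n-1,1)$ and $\mathfrak{su}(2,1)\oplus\mathfrak{sp}(n)$. If $n=2$ there are two more, with algebras $\mathfrak{su}(4)\oplus\mathfrak{sp}(1)$ and $\mathfrak{su}(2,2)\oplus\mathfrak{sp}(1)$.*
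- *For $q>0$ there are two models if $p\ne q$, and one if $p=q$.*

Bounding isotropy by the annihilator of the curvature follows [CN, KT1], and the algebraic description of homogeneous models follows [KT1, Th].

## 2. Background

### Algebra

Let $E=\mathbb C^{2n}$ and $H=\mathbb C^2$ have symplectic forms $\langle\,,\rangle$ and $\epsilon$, and compatible quaternionic structures $\mathsf j$. The Hermitian form $\langle v,\mathsf jw\rangle$ has signature $(2p,2q)$, and $\epsilon(h,\mathsf jk)$ is positive definite.

Put $T=H_+\oplus E\oplus H_-$, where $H_\pm$ are isotropic copies of $H$ orthogonal to $E$, and $\langle h_+,k_-\rangle=\epsilon(h,k)$. Identify the symmetric square $\odot^2T$ with $\mathfrak{sp}(T)$ by
$$(xy)z=\langle x,z\rangle y+\langle y,z\rangle x .$$
Its real, that is $\mathsf j$-fixed, part is $\mathfrak g=\mathfrak{sp}(p+1,q+1)$. We describe real spaces by their complexifications.

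The element $Z$ acting as $\pm1$ on $H_\pm$ and as $0$ on $E$ defines the grading
$$\mathfrak g_{\pm2}=\odot^2H_\pm,\qquad\mathfrak g_{\pm1}=EH_\pm,\qquad\mathfrak g_0=\mathbb RZ\oplus\mathfrak s\oplus\mathfrak{sp}(p,q).$$
Here $\mathfrak s\cong\mathfrak{sp}(1)$ is spanned by the elements $h_+k_-+k_+h_-$, while
$$h_+k_--k_+h_-=-\epsilon(h,k)Z.\tag{2.1}$$
We have $\dim\mathfrak g_0=2n^2+n+4$. Put $\mathfrak g_-=\mathfrak g_{<0}$, $\mathfrak p=\mathfrak g_{\ge0}$ and $\mathfrak p_+=\mathfrak g_{>0}$. Write $\operatorname{ann}$ for annihilators in $\mathfrak g_0$.

Let $G=\operatorname{Aut}(\mathfrak g)$, and let $P$ and $G_0$ be the subgroups preserving the filtration and the grading. The identity component of $G_0$ is $\mathbb R_+\times Sp(1)Sp(p,q)$. There is a second component exactly when $p=q$.

### Geometry

We use three known facts.

**(F1)** [CS, §§4.3.1, 4.3.3] Qc structures are categorically equivalent to regular normal Cartan geometries $(\mathcal G\to M,\omega)$ of type $(G,P)$. The curvature $\kappa$ is a $P$-equivariant map to the part $\mathbb U=\bigoplus_{j\ge1}\mathbb U_j$ of $\Lambda^2(\mathfrak g/\mathfrak p)^*\otimes\mathfrak g$ on which $Z$ has positive eigenvalues $j$. With $\hat X=\omega^{-1}(X)$ and $B\in\mathfrak p$,
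$$\hat B\kappa=-B\cdot\kappa,\qquad[\hat B,\hat X]=\widehat{[B,X]},\qquad[\hat X,\hat Y]=\omega^{-1}\big([X,Y]-\kappa(X,Y)\big).\tag{2.2}$$
If $M$ is connected and $u\in\mathcal G$, then $\xi\mapsto-\omega_u(\xi)$ identifies $\mathfrak{aut}(M)$ with a subspace $\mathfrak f(u)\subset\mathfrak g$ carrying the bracket $[\ ,\ ]-\kappa(u)$; see [CN, §2.5].

**(F2)** [CS, Du, MS] The structure is flat if and only if $\kappa_H\equiv0$, and $\mathfrak p_+$ acts trivially on the values of $\kappa_H$. For $n\ge2$, $\kappa_H$ is a real quartic $S\in\odot^4E$ of $Z$-weight $2$. For $n=1$ there is also the component $\tau\in E\otimes\odot^5H$ of weight $1$, and integrability means $\tau\equiv0$. The quartic $S$ corresponds to the normal cochain
$$\kappa_S(vh_-,wk_-)=\epsilon(h,k)\,\partial_v\partial_wS,\qquad\kappa_S(\mathfrak g_{-2},\cdot)=0,$$
where $\partial_v$ is the derivation with $\partial_vw=\langle v,w\rangle$.

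**(F3)** [MS, Propositions 4.1 and 4.3] For an integrable structure, $\kappa$ consists of five components
$$S^{(j)}\in\odot^{4-j}E\otimes\odot^jH,\qquad 0\le j\le4,$$
of weight $j+2$, with $S^{(0)}=S$. In [MS] they are called $\mathcal S$; $\mathcal V$; $(\mathcal L,\mathcal M)$; $(\mathcal C,\mathcal H)$; $(\mathcal P,\mathcal Q,\mathcal R)$. The Bianchi identities include the following linear relations with constant coefficients.

- (a) For $j\le3$, the tensor $\widehat{vh_-}\,S^{(j)}$, minus a term linear in $S^{(j+1)}$, is totally symmetric in $v$ and the other $4-j$ arguments in $E$.
- (b) The $\mathfrak g_{-1}$-derivatives of $S^{(4)}$ are linear combinations of the $\mathfrak g_{-2}$-derivatives of $S^{(3)}$.
- (c) Viewed as a trace-free symmetric tensor on $\mathfrak g_{-2}\cong\mathbb R^3$, the component $S^{(4)}$ has zero divergence in the $\mathfrak g_{-2}$-directions.

## 3. The leading term of the curvature

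The derivatives $\hat X_1\cdots\hat X_l\kappa$ with $l\le k$ and $X_i\in\mathfrak g$ form a $P$-equivariant map
$$\mathcal K_k:\mathcal G\to\mathbb W_k=\bigoplus_{l\le k}(\mathfrak g^*)^{\otimes l}\otimes\mathbb U .$$
We bound the stabilizer of $\mathcal K_k(u)$ when $u$ lies over a point of finite type.

Consider the linear maps $\psi:U(\mathfrak g)\to\mathbb U$ with $\psi(aB)=-B\cdot\psi(a)$ for $B\in\mathfrak p$. They form a $\mathfrak g$-module under $(Y\psi)(a)=-\psi(Ya)$. Let $\mathcal J=\bigoplus_d\mathcal J_d$ be the sum of its $Z$-eigenspaces.

By the Poincaré–Birkhoff–Witt theorem, $\mathcal J$ is the space of polynomial maps $\exp\mathfrak g_-\to\mathbb U$. For $a\in U(\mathfrak g_-)$, the value $\psi(a)$ is the corresponding left-invariant derivative at the identity. Each $\mathcal J_d$ is finite-dimensional, and only $d\ge1$ occurs.

**Lemma 1.** *Every nonzero $B\in\mathfrak g_1\cup\mathfrak g_2$ acts injectively on $\mathcal J$.*

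*Proof.* We use the argument behind the Fernando–Kac subalgebra [Fe]. Since $\operatorname{ad}B$ is nilpotent, the vectors killed by a power of $B$ form a submodule $\mathcal M$. Let $\mathcal N\subset\mathfrak g$ be the set of elements acting locally finitely on $\mathcal M$. It contains $\mathfrak g_{\le0}$ and $B$.

For $Y\in\mathcal N$, conjugation by $e^{tY}$ on $\mathcal M$ shows that $e^{t\operatorname{ad}Y}\mathcal N=\mathcal N$. Hence the span of $\mathcal N$ is a subalgebra. It meets $\mathfrak g_1$ nontrivially, in $B$ or in $[B,\mathfrak g_{-1}]$. As $\mathfrak g_1$ is $\mathfrak g_0$-irreducible and generates $\mathfrak p_+$, the span is $\mathfrak g$.

By Poincaré–Birkhoff–Witt, $U(\mathfrak g)\psi$ is therefore finite-dimensional for each $\psi\in\mathcal M$. On this module $Z$ has trace zero and only positive eigenvalues. So $\psi=0$. ∎

For $X_i\in\mathfrak g_{-a_i}$, with $a_i$ of either sign, give the expression $\hat X_1\cdots\hat X_l\kappa_j$ the *weight* $j+\sum a_i$. The first two rules in (2.2) rewrite it as a constant linear combination of expressions of the same weight with all $X_i\in\mathfrak g_-$. Let $d$ be the least weight of an expression that is nonzero at $u$.

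When two adjacent letters in $\mathfrak g_-$ are exchanged, the curvature term in (2.2) contributes only expressions of smaller weight, with smooth coefficients. This follows from regularity and the Leibniz rule. Hence the values at $u$ of the expressions of weight $d$ define a nonzero element $\varphi\in\mathcal J_d$, the *leading term* of $\kappa$.

**Proposition 2.** *For $k\ge d+1$, the projection $\mathfrak p\to\mathfrak g_0$ maps the stabilizer algebra of $\mathcal K_k(u)$ injectively into $\operatorname{ann}\varphi\cap\operatorname{ann}\kappa_H(u)$.*

*Proof.* Let $B\neq0$ lie in the stabilizer, with lowest nonzero component $B_i\in\mathfrak g_i$. Take an expression $F$ of weight $d+i$ with letters in $\mathfrak g_-$. It has at most $d+1$ letters, so $\hat BF(u)=0$. The higher components of $B$ contribute expressions of weight less than $d$, so $\hat B_iF(u)=0$.

This says that $B_i\varphi=0$. By Lemma 1, $i=0$. Finally, $B$ annihilates $\kappa(u)$, so $B_0$ annihilates $\kappa_H(u)$. ∎

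**Proposition 3.** *We have $\dim\operatorname{ann}\varphi\le2n^2+n+3$. If the structure is integrable, then $\dim\operatorname{ann}\varphi\le2n^2+n+1$.*

*Proof.* The first claim follows from $Z\varphi=d\varphi\neq0$.

Suppose a subalgebra $\mathfrak k\cong\mathfrak{su}(2)$ of $\mathfrak g_0$ does not annihilate $\varphi$. Then $\dim\mathfrak k\varphi\ge2$, and $\varphi\notin\mathfrak k\varphi$ by compactness. So $\operatorname{ann}\varphi$ has codimension at least three. Such subalgebras span $\mathfrak s\oplus\mathfrak{sp}(p,q)$. It remains to show that, for an integrable structure, this algebra cannot annihilate $\varphi$.

Assume it does. Use coordinates $\exp(z+t)$ with $z\in\mathfrak g_{-1}$ and $t\in\mathfrak g_{-2}$. Then $\varphi$ consists of weighted homogeneous $Sp(1)\times Sp(p,q)$-equivariant polynomials $s_j(z,t)\in\odot^{4-j}E\otimes\odot^jH$.

The relations (a)–(c) are linear and homogeneous in weight, so the $s_j$ satisfy them with respect to the left-invariant fields. These fields are $\partial/\partial t$ for $\mathfrak g_{-2}$. For $\mathfrak g_{-1}$ they are $\partial/\partial z$ plus terms of the form $z\,\partial/\partial t$.

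Let $m$ be the minimum of $j+\deg_z$ over all monomials of all $s_j$. Let $\sigma_j$ be the part of $s_j$ of degree $m-j$ in $z$. We obtain a contradiction by showing that every $\sigma_j$ vanishes.

The part of (b) of degree $m-5$ in $z$ shows that $\sigma_4$ is independent of $z$. By equivariance and homogeneity,
$$\sigma_4=c|t|^l\big(t\otimes t-\tfrac13|t|^2I\big),\qquad l\ge0.$$
Its divergence is $\frac23c(l+5)|t|^lt$. So (c) gives $\sigma_4=0$.

Now let $j\le3$ and suppose $\sigma_{j+1}=0$. Complexify, and write $z=(z_1,z_2)\in E\oplus E$ using a basis of $H$. Each $H$-component of $\sigma_j$ is an $Sp(E)$-invariant polynomial $f(z_1,z_2,y)$, homogeneous of degree $4-j\geq1$ in $y\in E$.

The part of (a) of degree $m-j-1$ in $z$ says that $\partial^2f/\partial z_i^\alpha\partial y^\beta$ is symmetric in $\alpha,\beta$. Thus $\partial^3f/\partial z_1^\alpha\partial z_2^\beta\partial y^\gamma$ is totally symmetric. By Euler's identity in $y$, the matrix $\partial^2f/\partial z_1^\alpha\partial z_2^\beta$ is symmetric as well.

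So $f$ is killed by the three symplectic Laplacians dual to $\langle z_1,z_2\rangle$, $\langle z_1,y\rangle$ and $\langle z_2,y\rangle$. It is therefore orthogonal, in the Fischer inner product, to the ideal these quadrics generate. By the first fundamental theorem of invariant theory, $f$ lies in that ideal. Hence $f=0$, and downward induction on $j$ finishes the proof. ∎

## 4. The smallest orbits of the harmonic curvature

Below, $Q^2\in\odot^4E$ denotes the square of $Q\in\odot^2E$ in the symmetric algebra.

**Proposition 4.** *Let $S\in\odot^4E$ be real and nonzero, and put $o(S)=\dim(\mathfrak g_0\cdot S)$.*

1. *If $q=0$, then $o(S)\ge4n-1$. Equality holds exactly when $S$ is a positive multiple of $\pm Q^2$ for a real $Q$ of the following form. There is a $\mathsf j$-invariant orthogonal splitting $E=E_1\oplus E_2$ with $Q\circ Q=-1$ on $E_1$ and $Q=0$ on $E_2$, and $\dim E_1=2m$ with $m=1$ or $m=n=2$.*
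2. *If $q>0$, then $o(S)\ge4n-2$. Equality holds exactly when $S=\pm Q^2$, where $Q\in\odot^2K$ is real and $K\subset E$ is a $\mathsf j$-invariant isotropic plane.*

*Proof.* For $n=1$, real quartics are trace-free symmetric $3\times3$ matrices under $\mathbb R_+\times SO(3)$. The orbit has dimension three if there is a repeated eigenvalue, which means $S=\pm Q^2$. Otherwise it has dimension four.

Let $n\ge2$. The number $o(S)$ is the complex dimension of the orbit of $S$ under $\mathbb C^*\times Sp(E)$. Regard $S$ as a polynomial on $E\cong E^*$. Let $f$ be its squarefree part and let $e=\deg f$.

*Step 1: a general isotropic line in $\mathbb P(E)$ meets $\{f=0\}$ in $e$ distinct points.* Isotropic lines form a variety of dimension $4n-5$. Those through a given point $x$ lie in $x^\perp$ and form a $\mathbb P^{2n-3}$.

Consider the pairs $x\in\ell$ with $f(x)=0$ and $df_x|_\ell=0$. Where $df_x|_{x^\perp}\ne0$, they form a set of dimension at most $(2n-2)+(2n-4)$. The points of $\{f=0\}$ with $df_x|_{x^\perp}=0$ form a set of dimension at most $2n-3$, because $f$ is squarefree and the contact distribution $x^\perp/x$ has no integral hypersurface. So all these pairs form a set of dimension at most $4n-6$, and a general line occurs in none of them.

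*Step 2: the case $e\ge3$.* By Step 1 there is a splitting $E=K\oplus E'\oplus K'$, with $K,K'$ dual isotropic planes orthogonal to $E'$, for which the component $S_0\in\odot^4K$ of $S$ has at least three distinct roots. The subgroup $\operatorname{diag}(\lambda,1,\lambda^{-1})$, combined with rescaling, shows that $S_0$ lies in the orbit closure of $S$.

The stabilizer of $S_0$ in $GL(K)$ is finite, and $S_0$ determines $K$. So its orbit has dimension $(4n-5)+4=4n-1$. Hence $o(S)\ge4n-1$.

If equality holds, then $S$ is in the orbit of $S_0$, since boundary orbits have smaller dimension. The smallest subspace $L$ with $S\in\odot^4L$ is then isotropic and $\mathsf j$-invariant. This is impossible when $q=0$.

*Step 3: the case $e\le2$.* The map $\mathsf j$ permutes the irreducible factors of $S$, preserves their multiplicities, and fixes no line in $E$. This excludes $x^4$ and $x^3y$. So $S$ is a multiple of the square of a quadric $Q$ of rank at least two. The line $\mathbb CQ$ is $\mathsf j$-invariant, so we may take $Q$ real and $S=\pm Q^2$.

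Let $\mathcal O$ be the complex adjoint orbit of $Q$. Since $Q\in[\mathfrak{sp}(E),Q]$ exactly when $Q$ is nilpotent, $o(S)$ equals $\dim\mathcal O$ for nilpotent $Q$ and $\dim\mathcal O+1$ otherwise.

If $Q$ is not nilpotent, its centralizer lies in a Levi subalgebra $\mathfrak{gl}_m\oplus\mathfrak{sp}_{2n-2m}$ with $1\le m\le n$. This subalgebra has codimension $m(4n-3m+1)\ge4n-2$, with equality only for $m=1$ or $m=n=2$. So $o(S)\ge4n-1$, with equality exactly when $Q$ is central in one of these Levi subalgebras. For $q=0$, every real $Q$ is semisimple with imaginary eigenvalues, and assertion 1 follows.

If $Q$ is nilpotent of rank at least two, its Jordan type dominates $(2,2,1,\dots,1)$. So $\overline{\mathcal O}$ contains the orbit of that type [CM, Chapter 6]. That orbit consists of the nondegenerate elements of $\odot^2K$ for isotropic planes $K$, and has dimension $(4n-5)+3=4n-2$. For real $Q$ the plane $K=\operatorname{im}Q$ is $\mathsf j$-invariant. Assertion 2 follows. ∎

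**Lemma 5.** *If $n=1$ and $\tau\ne0$, then $\dim\operatorname{ann}\tau\le1$.*

*Proof.* The element $Z$ rescales $\tau$ and $SO(4)$ preserves a norm, so $\operatorname{ann}\tau\subset\mathfrak{so}(4)$. A subalgebra of $\mathfrak{so}(4)$ of dimension at least two contains a maximal torus, a simple ideal, or a diagonal $\mathfrak{su}(2)$.

The first two have no fixed vectors in $E\otimes\odot^5H$, since the weights of both factors are odd. Under a diagonal subalgebra the module is $\odot^6\mathbb C^2\oplus\odot^4\mathbb C^2$, which has no fixed vectors either. ∎

## 5. Construction of the parallelisms

Fix a row of Theorem A, and put $r=\dim\mathfrak g-N$. Let $u$ lie over a point of that class. Propositions 2–4 and Lemma 5 show that, for large $k$, the stabilizer of $\mathcal K_k(u)$ has dimension at most $N-(4n+3)$. Equivalently, its $P$-orbit has dimension at least $r$.

For each $w\in\mathbb W_k$ with an orbit of dimension at least $r$, choose an $r$-dimensional subspace $\mathfrak n\subset\mathfrak p$ and a linear map $\ell:\mathbb W_k\to\mathbb R^r$ such that $B\mapsto\ell(Bw)$ is invertible on $\mathfrak n$. Put
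$$\Sigma=\{w':\ \ell(w')=\ell(w),\ \ B\mapsto\ell(Bw')\text{ is invertible on }\mathfrak n\}.$$
The action map $P\times\Sigma\to\mathbb W_k$ is a submersion, so $P\Sigma$ is open. Countably many such sets therefore cover all orbits of dimension at least $r$ in all the $\mathbb W_k$. Fix such a family once and for all, and define
$$R(M)=\coprod_\Sigma\mathcal K_k^{-1}(\Sigma).$$

Along $\mathcal K_k^{-1}(\Sigma)$, the differential of $\ell\circ\mathcal K_k$ is invertible on $\omega^{-1}(\mathfrak n)$, by equivariance. So this set is a submanifold of dimension $N$ whose tangent spaces are complementary to $\omega^{-1}(\mathfrak n)$. Its projection to $M$ is a submersion, and $\omega\bmod\mathfrak n$ is a coframe on it. Every point of the class is covered.

Choose coordinates on each $\mathfrak g/\mathfrak n$ that begin with fixed coordinates on $\mathfrak g/\mathfrak p\cong\mathfrak g_{-2}\oplus\mathfrak g_{-1}$. The first $4n+3$ forms of the coframe then define the fibres of $R(M)\to M$, and the first three define the preimage of $D$. This gives (N2). Property (N1) follows from (F1) and the naturality of $\mathcal K_k$.

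Conversely, suppose a natural parallelism of dimension $N'$ covers $x$. By (N1), germs of infinitesimal symmetries at $x$ lift to coframe-preserving vector fields near a point over $x$. Such a field is determined by its value at that point, and this value is vertical for elements of the stability algebra. Hence
$$\dim(\text{stability algebra at }x)\le N'-(4n+3).\tag{5.1}$$

Applied to $R(M)$, this proves the upper bounds on stability algebras in Theorem A. It also proves the inequality in Theorem B, since a non-flat manifold has a point with $\kappa_H\neq0$. By (5.1), Theorem A will follow once each class is shown to contain a point whose stability algebra has dimension $N-(4n+3)$.

## 6. The homogeneous models: rows (1) and (2)

For $A\in\operatorname{End}E$ commuting with $\mathsf j$, and for $\beta\in\mathbb R$, put
$$X_{v,h}=vh_-+(Av)h_+,\qquad Y_{hk}=h_-k_-+\beta h_+k_+ .$$
Let $S=\delta Q^2$, with $\delta=\pm1$, be one of the extremal quartics of Proposition 4. Let $\mathfrak f\subset\mathfrak g$ be the real part of the span of $\operatorname{ann}S$ and all $X_{v,h}$ and $Y_{hk}$. Put $[\ ,\ ]_{\mathfrak f}=[\ ,\ ]-\kappa_S$.

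Using $\partial_vQ=-Qv$, we find
$$\begin{aligned}[X_{v,h},X_{w,k}]_{\mathfrak f}={}&\langle v,w\rangle h_-k_-+\langle Av,Aw\rangle h_+k_+\\&+\langle Av,w\rangle h_+k_-+\langle v,Aw\rangle k_+h_-+\epsilon(h,k)\rho(v,w),\end{aligned}\tag{6.1}$$
where
$$\rho(v,w)=(Av)w+v(Aw)-2\delta\big((Qv)(Qw)+\langle Qv,w\rangle Q\big).\tag{6.2}$$
We choose
$$\begin{cases}A=-\delta\text{ on }E_1,\quad A=\delta\text{ on }E_2,\quad\beta=1,&\text{if }q=0,\\ A=0,\quad\beta=0,&\text{if }q>0.\end{cases}\tag{6.3}$$
The first choice is modelled on Swann's quaternionic join [Sw].

**Proposition 6.** *With the choices (6.3), $\mathfrak f$ is a Lie algebra.*

*Proof.* *Closure.* The algebra $\operatorname{ann}S$ preserves the span of the $X$'s and the span of the $Y$'s. The map $A$ is self-adjoint and $A^2=\beta$. For $b,b'\in\odot^2H$ this gives
$$[Y_b,X_{v,h}]=X_{Av,bh},\qquad[Y_b,Y_{b'}]\in\mathfrak s.$$
By (6.1), it remains to check that $\rho(v,w)$ commutes with $Q$.

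For $q>0$, it lies in the abelian algebra $\odot^2K$. For $q=0$, it is zero when $v\in E_1$ and $w\in E_2$, and it lies in $\odot^2E_2$ when $v,w\in E_2$. When $v,w\in E_1$ it equals
$$-2\delta\big(vw+(Qv)(Qw)+\langle Qv,w\rangle Q\big),\tag{6.4}$$
which commutes with $Q$ because $Q\circ Q=-1$ on $E_1$.

*Jacobi identity.* Since $\kappa_S$ takes values in $\mathfrak p$ and vanishes when an argument lies in $\mathfrak p$, the identity reads
$$\sum_{\rm cyc}\big([\kappa_S(x,y),z]+\kappa_S([x,y],z)\big)=0.$$
If one argument is in $\operatorname{ann}S$, this is the invariance of $\kappa_S$. If at least two arguments are $Y$'s, every term vanishes.

For the remaining cases, note that $\partial_{Av}S=a\,\partial_vS$, where $a=-\delta$ if $q=0$ and $a=0$ if $q>0$. For $(X_{v,h},X_{w,k},Y_b)$ the sum is
$$a\big(\epsilon(bh,k)+\epsilon(h,bk)\big)\partial_v\partial_wS=0.$$
For $(X_{v,h},X_{w,k},X_{v',l})$ it is
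$$-(\partial_v\partial_w\partial_{v'}S)\sum_{\rm cyc}\epsilon(h,k)(l_-+al_+)=0,$$
because $\dim H=2$. ∎

The inclusion $\mathfrak f\subset\mathfrak g$ defines a locally homogeneous Cartan geometry with isotropy $\operatorname{ann}S$ and curvature $\kappa_S$; see [CS, Proposition 1.5.15] and [KT1, Lemma 4.1.4]. It is regular and normal, so it is a qc structure with $\kappa_H=S\neq0$.

By Proposition 4, $\dim\mathfrak f$ is $2n^2+n+8$ for $q=0$ and $2n^2+n+9$ for $q>0$. This settles rows (1) and (2), and shows that $\mathfrak f$ is the full symmetry algebra.

We identify $\mathfrak f$ for $q=0$. Put $a=-\delta$ and $H^{\pm a}=\{h_-\pm ah_+\}$. The Hermitian form has sign $\pm a$ on $H^{\pm a}$. Then $\mathfrak f$ is the direct sum of the ideals
$$\mathfrak f_1=\big(\odot^2H^{a}\oplus\mathfrak u(m)\big)\oplus E_1H^{a},\qquad\mathfrak f_2=\odot^2(E_2\oplus H^{-a}).$$
The second is $\mathfrak{sp}(n-m,1)$ for $a=1$ and $\mathfrak{sp}(n-m+1)$ for $a=-1$.

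The first is an irreducible non-flat Riemannian symmetric pair with isotropy $\mathfrak{sp}(1)\oplus\mathfrak u(m)$. It has dimension $8$ or $15$. The $\mathfrak{sp}(1)$-part of its bracket agrees with that of $\mathfrak{sp}(E_1\oplus H^a)$, so it is compact exactly when $a=1$. Hence $\mathfrak f_1=\mathfrak{su}(m+2)$ for $a=1$ and $\mathfrak f_1=\mathfrak{su}(m,2)$ for $a=-1$. These are the algebras listed in Theorem B.

## 7. Sharpness of rows (3), (4) and (5)

### Row (4)

For $n=1$ we have $N=11$, which §6 attains. Let $n\ge2$, so that integrability is automatic. We use a qc analogue of quaternionic reduction [GL].

On $\mathbb H^{p,q}\times\mathbb H\times\operatorname{Im}\mathbb H$, take the flat structure $\tilde D=\ker\tilde\eta$ with
$$\tilde\eta=dt+\operatorname{Im}(z^*dz+\bar w\,dw).$$
Let $\xi$ generate the flow $(e^\lambda z,e^{(1+i)\lambda}w,e^{2\lambda}t)$. Then $\mathcal L_\xi\tilde\eta=2\tilde\eta$ and $\tilde\eta(\xi)=2t+\bar wiw$.

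On $M_0=\{\tilde\eta(\xi)=0,\ w\ne0\}$ the field $\xi$ is tangent and horizontal, and it is non-null near $z=0$. There, Cartan's formula $d(\tilde\eta(\xi))=2\tilde\eta-\iota_\xi d\tilde\eta$ gives
$$\tilde D\cap TM_0=\mathbb R\xi\oplus(\mathbb H\xi)^\perp,$$
and shows that $\xi$ is in the kernel of $d\tilde\eta$ on this space.

The slice $|w|=1$ in $M_0$ is transverse to $\xi$. Near $z=0$ it therefore carries an analytic qc structure of signature $(p,q)$, defined on $\mathbb H^{p,q}\times S^3$ by
$$\eta=\operatorname{Im}(z^*dz)+\bar w\,dw-\tfrac12d(\bar wiw).$$
This structure is preserved by $Sp(p,q)$ acting on $z$ and by the circle $(z,w)\mapsto(ze^{-i\lambda},e^{i\lambda}we^{-i\lambda})$. Both fix $(0,1)$, so the stability algebra there has dimension at least $2n^2+n+1$.

It remains to show that the germ is not flat. The common zero set of $\mathfrak{sp}(p,q)$ is $\{0\}\times S^3$. It inherits the conformal structure $|\eta|^2$ from $TM/D$. With $\sigma=dw\,\bar w$, on this set we have $\eta=\bar w(\sigma-\frac12[i,\sigma])w$, so
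$$|\eta|^2=\sigma_1^2+2\sigma_2^2+2\sigma_3^2.$$
This is a non-round Berger metric, which is nowhere conformally flat.

If the germ were flat, our $\mathfrak{sp}(p,q)$ would be a subalgebra of $\mathfrak p$ acting trivially on $TM/D$. By the Levi–Malcev theorem it would be conjugate to the standard one. The zero set of the standard one is $\exp\mathfrak g_{-2}$ with its Euclidean conformal structure, a contradiction. So $(0,1)$ is of finite type.

### A test for non-integrability

Let $n=1$. The formula $d\alpha\wedge d\alpha'|_D=\Gamma(\alpha,\alpha')\,\mathrm{vol}$ defines a conformal inner product $\Gamma$ on the annihilator of $D$. The distribution is qc exactly when $\Gamma$ is definite.

Let $\zeta$ be a nonzero complex $\Gamma$-null section of the annihilator. Let $\xi$ be a complex vector with $\alpha(\xi)=\Gamma(\alpha,\zeta)$ for all $\alpha$, and let $X\in\ker(d\zeta|_{D\otimes\mathbb C})$. *If the structure is integrable, then*
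$$d\zeta(\xi,X)=0.\tag{7.1}$$
Indeed, write $\zeta=\sum c_a\eta_a$, so that $\sum c_a^2=0$. Up to scale, $\xi\equiv\sum c_a\xi_a$ modulo $D\otimes\mathbb C$, and the horizontal part of $\xi$ does not contribute. So $d\zeta(\xi,X)$ is a multiple of
$$\sum c_ac_b\,d\eta_a(\xi_b,X)-\sum c_aX(c_a)=0.$$

### Row (3)

Take the semidirect product of $\mathfrak{sl}_2(\mathbb R)$ with the Heisenberg algebra $\odot^3\mathbb R^2\oplus\mathbb Re_0$. Let $J$ generate $\mathfrak{so}(2)$. Choose eigenvectors with $[J,e_k]=ike_k$ and $e_{-k}=\bar e_k$, where $e_{\pm2}\in\mathfrak{sl}_2(\mathbb C)$ and $e_{\pm1},e_{\pm3}\in\odot^3\mathbb C^2$. Then
$$[e_2,e_{-2}]=i\alpha J,\qquad[e_3,e_{-3}]=i\beta e_0,$$
with $\alpha,\beta$ real and nonzero. Both $[e_3,e_{-2}]$ and $[e_2,e_{-1}]$ are nonzero multiples of $e_1$.

Consider the local homogeneous 7-manifold with isotropy $\mathbb R(\alpha J+\beta e_0)$, and the invariant distribution $D$ spanned by $e_{\pm2},e_{\pm3}$. In the coframe $\theta^k$ dual to the $e_k$,
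$$d\theta^0|_D=-i\beta\big(\theta^3\wedge\overline{\theta^3}+\theta^{-2}\wedge\overline{\theta^{-2}}\big),\qquad d\theta^1|_D=c\,\theta^3\wedge\theta^{-2},\quad c\neq0.$$
So $D$ is qc.

In (7.1) we may take $\zeta=\theta^1$, $\xi$ a nonzero multiple of $e_{-1}$, and $X=e_2$. But $d\theta^1(e_{-1},e_2)\ne0$. Thus $\tau\ne0$, everywhere by homogeneity. The stability algebra has dimension one, as required.

### Row (5)

On $\mathbb H\times\operatorname{Im}\mathbb H$, put $r=|z|^2$, $\mu=\operatorname{Im}(\bar z\,dz)$ and
$$\eta=dt+\mu+|t|^2t\,dr.$$
The group $SO(4)$, acting by $(z,t)\mapsto(azb^{-1},btb^{-1})$, preserves $D=\ker\eta$ and fixes the origin.

Identify $\operatorname{Im}\mathbb H$ with $\mathbb R^3$ and set $B=|t|^2I+2tt^{\top}$. Then $d\eta=d\mu+(B\,dt)\wedge dr$. For $z\ne0$, write $\bar z\,dz=|z|(e^0+e^1i+e^2j+e^3k)$. For cyclic $(a,b,c)$ we get
$$d\eta_a|_D=2\Big(\sum_l(I+rB)_{al}\,e^0\wedge e^l-e^b\wedge e^c\Big).\tag{7.2}$$
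So we may take $\Gamma=I+rB$, and $D$ is an analytic qc structure.

Near a point $(z,0)$ with $z\ne0$, take $\zeta=c^\top\eta$, where $c$ is smooth and $c^\top\Gamma c=0$. Take a smooth section $X$ of $\ker(d\zeta|_{D\otimes\mathbb C})$. This kernel and its conjugate span $D\otimes\mathbb C$, so we may assume $dr(X)\neq0$. Define $\xi$ by $dz(\xi)=0$ and $dt(\xi)=\Gamma c$. Differentiating $c^\top\Gamma c=0$ gives
$$d\zeta(\xi,X)=(c^\top B\Gamma c)\,dr(X)+\tfrac12c^\top X(\Gamma)c.$$

Now $c^\top c=O(|t|^2)$. Contracting (7.2) with the vector dual to $e^0$ gives $c^\top\Gamma\mu(X)=0$, so $c^\top dt(X)=O(|t|^2)$. Consequently $c^\top X(B)c=O(|t|^3)$, and
$$d\zeta(\xi,X)=3(t^\top c)^2\,dr(X)+O(|t|^3).$$
This violates (7.1), so the structure is not flat. The origin is therefore of finite type, and its stability algebra has dimension six. This completes the proof of Theorem A. ∎

## 8. Proof of Theorem B

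The bounds and their sharpness were proved in §§5–6. Assume that equality holds. If $n=1$, row (3) forces $\tau\equiv0$. So (F3) applies for every $n$.

### Local uniqueness

Let $u\in\mathcal G$ satisfy $S=\kappa_H(u)\ne0$. By Proposition 2, the subalgebra $\mathfrak f(u)\cap\mathfrak p$ projects injectively into $\operatorname{ann}S$. Counting dimensions shows that this projection is bijective, that $\mathfrak f(u)+\mathfrak p=\mathfrak g$, and that $S$ is extremal. Moving $u$ by $G_0$, we may assume $S=\delta Q^2$ as in Proposition 4.

By the Levi–Malcev theorem, we can move $u$ by $\exp\mathfrak p_+$ so that $\mathfrak s\subset\mathfrak f(u)$. The ideal of $\mathfrak f(u)\cap\mathfrak p$ complementary to $\mathfrak s$ centralizes $\mathfrak s$, so it lies in $\mathfrak g_0$. Hence $\mathfrak f(u)\cap\mathfrak p=\operatorname{ann}S$.

Since $\mathfrak s$ annihilates $\kappa(u)$, (F3) gives $\kappa(u)=\kappa_S$. Decompose $\mathfrak f(u)$ into $\mathfrak s$-isotypic parts. It is the sum of $\operatorname{ann}S$ and the graphs of $\mathfrak s$-equivariant maps $\mathfrak g_{-1}\to\mathfrak g_1$ and $\mathfrak g_{-2}\to\mathfrak g_2$. So it has the form considered in §6, for some $A$ and $\beta$. Both graphs are invariant under $\operatorname{ann}S$. We show that (6.3) is forced.

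*The case $q>0$.* Choose a $\mathsf j$-invariant splitting $E=K\oplus E'\oplus K'$ as in §4. Let $Z'\in\mathfrak{sp}(p,q)$ act on its summands by $1,0,-1$. Then $2Z-Z'\in\operatorname{ann}S$. Its eigenvalues are negative on $\mathfrak g_-$ and positive on $\mathfrak p_+$. Invariance of the graphs gives $A=0$ and $\beta=0$.

*The case $q=0$.* Here $\operatorname{ann}S=\mathfrak s\oplus\mathfrak u(m)\oplus\mathfrak{sp}(n-m)$. The $Z$-component of (6.1) must vanish, so $A$ is self-adjoint by (2.1). It commutes with $\mathfrak u(m)\oplus\mathfrak{sp}(n-m)$, so it is a real scalar $a_i$ on $E_i$. Also, $\rho(v,w)$ must commute with $Q$.

For $v,w\in E_1$, the element $\rho(v,w)$ differs from (6.4) by $2(a_1+\delta)vw$. So $a_1=-\delta$. For $v\in E_1$ and $w\in E_2$ it equals $(a_1+a_2)vw$. So $a_2=\delta$. The $\mathfrak g_{\pm2}$-components of (6.1) then give $\beta=1$.

Thus the transitive symmetry algebra, its isotropy and the invariant distribution agree with those of a model of §6. So $M$ is locally equivalent to that model near the base point of $u$.

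### Counting the models

For $q=0$, the element $Q$ is determined by $m$ up to $Sp(n)$. The models for the different pairs $(m,\delta)$ have non-isomorphic symmetry algebras.

For $q>0$, Witt's theorem shows that $Sp(p,q)$ is transitive on the planes $K$. The stabilizer of $K$ acts on it through $\mathbb H^*$, which is transitive on the nonzero real elements of $\odot^2K$. So only $\delta$ matters. The identity component of $G_0$ preserves the set of squares of real quadrics, and $-Q^2$ is not such a square. Hence there are two models if $p\ne q$.

If $p=q$, choose $C\in GL(E)$ commuting with $\mathsf j$ and reversing the sign of $\langle\,,\rangle$. Conjugation by $\operatorname{diag}(1,C,-1)$ belongs to $G_0$. It equals conjugation by $\operatorname{diag}(i,iC,-i)\in Sp(T)$. Since $S$ has $Z$-weight $2$, it sends $Q^2$ to $-(C\cdot Q)^2$, and $C\cdot Q$ is real. So the two models are equivalent.

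### The harmonic curvature has no zeros

Suppose it has one. Choose a smooth path $\gamma:[0,1]\to\mathcal G$ with $\kappa_H\ne0$ for $t<1$ and $\kappa_H(\gamma(1))=0$. Let $\gamma(0)$ be normalized as above, with data $\mathfrak f$ and $\kappa_S$.

Symmetries are transitive wherever $\kappa_H\ne0$. So for $t<1$ we can write $\gamma(t)=u(t)\pi(t)$, where $\pi(t)\in P$, $\pi(0)=1$, and $u(t)$ is an integral curve of a time-dependent infinitesimal symmetry. Along this curve $\mathfrak f(u(t))=\mathfrak f$ and $\kappa(u(t))=\kappa_S$. In particular $\omega(\dot u)\in\mathfrak f$.

Define curves in $G$ starting at the identity by $g^{-1}\dot g=\omega(\dot\gamma)$ and $b^{-1}\dot b=\omega(\dot u)$. Then $g=b\pi$, and $g$ is continuous on all of $[0,1]$.

*The case $q=0$.* Let $W\in\operatorname{End}T$ act as $A$ on $E$ and exchange $h_+$ with $h_-$. Its eigenspaces are $E_1\oplus H^a$ and $E_2\oplus H^{-a}$, so it commutes with $\mathfrak f$. Thus $\pi^{-1}W\pi=g^{-1}Wg$ is bounded.

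Write the $G_0$-part of $\pi$ as $e^{\lambda Z}$ times an element of $Sp(1)Sp(n)$. The degree $-2$ part of $\pi^{-1}W\pi$ is $h_+\mapsto e^{2\lambda}h_-$. So $\lambda$ is bounded above. Then $|\kappa_H(\gamma(t))|=e^{-2\lambda}|S|$ stays away from zero, a contradiction.

*The case $q>0$.* Here $\mathfrak f=\mathfrak g_-\oplus\operatorname{ann}S$. Multiplying $u(t)$ by a curve in the connected group of $\operatorname{ann}S$, we arrange that $\omega(\dot u)\in\mathfrak g_-$. Then $b=\exp(V_1+V_2)$ with $V_i(t)\in\mathfrak g_{-i}$.

Use the Killing form to regard $\kappa_S$ as an element of the $G$-module $\Lambda^2\mathfrak g\otimes\mathfrak g$. Then $b\cdot\kappa_S=g\cdot\kappa(\gamma(t))$ converges as $t\to1$.

The map $V\mapsto V\cdot\kappa_S$ is injective on $\mathfrak g_-$. To see this, let $\Pi\subset\mathfrak g_1$ be the smallest subspace with $\kappa_S\in\Lambda^2\Pi\otimes\mathfrak g$. It is nonzero and $\mathfrak s$-invariant, so its complexification contains $vH_+$ for some $v\ne0$. If $V\cdot\kappa_S=0$, then $[V,\Pi]\subset\Pi\cap\mathfrak g_{\le0}=0$. Hence
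$$(Vv)h_++v(Vh_+)=0\quad\text{for all }h.$$
The two terms lie in complementary subspaces, so $VH_+=0$. For $V\in\mathfrak g_-$ this forces $V=0$.

The components of $b\cdot\kappa_S$ of degrees $1$ and $0$ are $V_1\kappa_S$ and $V_2\kappa_S+\frac12V_1^2\kappa_S$. So $V_1$ converges, and then $V_2$ converges. Therefore $\pi=b^{-1}g$ converges in $P$, and $\kappa_H(\gamma(1))=\pi(1)^{-1}S\ne0$, a contradiction.

So $\kappa_H$ vanishes nowhere. Since $M$ is connected, the local model is the same at all points. ∎
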